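\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\setH}{\mathcal{H}}
\newcommand{\setC}{\mathcal{C}}
\newcommand{\setA}{\mathcal{A}}
\newcommand{\setT}{\mathcal{T}}
\newcommand{\setDD}{\mathcal{DD}}
\newcommand{\setSC}{\mathcal{SC}}
\DeclareMathOperator{\height}{ht}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[A short proof of hook-content polynomiality]{A short proof of the
polynomiality of hook-content summations for doubled distinct and
self-conjugate partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley proved that the Plancherel averages of symmetric functions of
squared hook lengths and of contents are polynomials in the size of the
partition. Starting from two hook formulas of P\'etr\'eolle, Han and Xiong
obtained analogues for doubled distinct and self-conjugate partitions by
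means of difference operators. We give a short proof of their theorem which
treats the two families at once. Each summation is written as a scalar
product with one of Littlewood's series of Schur functions, and its
polynomiality then follows from the product rule for derivatives. The
argument also yields P\'etr\'eolle's formulas and the estimate of Han and
Xiong for the degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Nekrasov--Okounkov formula \cite{NO,Westbury,Han2010}
$$
\prod_{k\geq1}(1-q^k)^{z-1}
=\sum_{\la}q^{|\la|}\prod_{h\in\setH(\la)}\Bigl(1-\frac{z}{h^2}\Bigr)
$$
expands the powers of Euler's product as sums over all partitions $\la$.
Here $|\la|$ is the number of boxes of $\la$, and we write $\setH(\la)$ and
$\setC(\la)$ for the multisets of their hook lengths and contents, the box
in row $i$ and column $j$ having content $j-i$. This formula led Han
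\cite{Han2009} to a polynomiality conjecture, which Stanley \cite{Stanley}
settled in the following form. If $F_1$ and $F_2$ are symmetric functions and
\begin{equation}\label{eq:F}
F(\la)=F_1(h^2:h\in\setH(\la))\,F_2(c:c\in\setC(\la)),
\end{equation}
then the average of $F$ for the Plancherel measure on the partitions of $n$
is a polynomial in $n$. Other proofs were given by Olshanski
\cite{Olshanski}. An analogue for the contents of strict partitions is due
to Han and Xiong \cite{HXstrict} and to Matsumoto \cite{Matsumoto}.

\medskip

In Frobenius notation, a partition is \emph{doubled distinct} if it has the
form $(b_1+1,\ldots,b_r+1\mid b_1,\ldots,b_r)$, and \emph{self-conjugate} if
it has the form $(b_1,\ldots,b_r\mid b_1,\ldots,b_r)$. These two families
are denoted by $\setDD$ and $\setSC$. Throughout the paper $t$ is a fixed
positive integer, and
$$
\setA=\setDD\quad\text{if $t$ is odd},\qquad
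\setA=\setSC\quad\text{if $t$ is even}.
$$
Let $\setH_t(\la)$ be the multiset of those hook lengths of $\la$ which are
divisible by $t$, and let $H_t(\la)$ be their product. For a function $F$ of
partitions, put
\begin{equation}\label{eq:Phi}
\Phi_n(F)=(2t)^n\,n!
\sum_{\substack{\la\in\setA,\ |\la|=2nt\\ \#\setH_t(\la)=2n}}
\frac{F(\la)}{H_t(\la)}.
\end{equation}
In his work on Nekrasov--Okounkov formulas for other affine root systems,
P\'etr\'eolle showed that this summation is an average.

\begin{thm}[P\'etr\'eolle \cite{Petreolle1,Petreolle2}]\label{th:petreolle}
For every $n\geq0$ we have $\Phi_n(1)=1$.
\end{thm}

The purpose of this paper is to give a short proof of the next theorem,
which is the main result of \cite{HX}.

\begin{thm}[Han and Xiong {\cite[Theorem 1.2]{HX}}]\label{th:main}
Let $t$ be a positive integer, let $F_1$ and $F_2$ be arbitrary symmetric
functions, and define $F$ by \eqref{eq:F}. Then $\Phi_n(F)$ is a polynomial
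in $n$.
\end{thm}

Since the power sums generate the ring of symmetric functions, it is enough
to consider the products
\begin{equation}\label{eq:product}
F(\la)=\prod_{u=1}^{a}\Bigl(\sum_{h\in\setH(\la)}h^{2k_u}\Bigr)
\prod_{v=1}^{b}\Bigl(\sum_{c\in\setC(\la)}c^{\,l_v}\Bigr),
\end{equation}
where $a,b\geq0$ and $k_u,l_v\geq1$. For these we also recover the degree
estimate of \cite[Corollary 4.8 and Theorem 5.4]{HX}.

\begin{thm}\label{th:degree}
If $F$ is given by \eqref{eq:product}, then the degree of $\Phi_n(F)$ is at
most $w/2$, where $w=\sum_{u}(2k_u+2)+\sum_{v}(l_v+2)$.
\end{thm}

The proof in \cite{HX} replaces $\la$ by its $t$-quotient, one component of
which gives rise to a strict partition when $t$ is odd. It computes, in
terms of corners, how the hook lengths change when a box is added to a
component, and then shows by a double induction that a difference operator
is nilpotent on a class of admissible functions. The self-conjugate case
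needs a parallel construction. That method also covers skew summations and
statistics restricted to residue classes modulo $t$. These refinements are
not part of Theorem~\ref{th:main} and are not considered here.

Our proof uses no corners, strict partitions or difference operators, and
it is the same for the two families. The weights $1/H_t(\la)$ are, up to
sign, the Schur coefficients of $\exp(zp_t/t)$. Inserting $F(\la)$ amounts
to applying a differential operator of bounded order, and so it multiplies
this exponential by a polynomial in $z$. The partitions in $\setA$ are then
selected by a scalar product with a series of Littlewood, which depends on
$p_t$ only through the factor $\exp(-p_t^2/2t)$. Only classical facts on
ribbons and Schur functions are quoted; no polynomiality result is assumed.

Several ingredients come from earlier work. The passage from hook lengths
to shifted parts is Stanley's \cite[Section 4]{Stanley}. Differential
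operators were applied to Stanley's summations by Amdeberhan
\cite{Amdeberhan}. The operators used here, and their expansion by the
product rule, are those with which Bufetov and Gorin \cite[Section 4]{BG}
compute moments from Schur generating functions. For $t=1$,
Lemma~\ref{th:key} restates the known fact that $F$ is a linear combination
of shifted Schur functions, which underlies the scalar product computation
in \cite[Section 3]{Olshanski}. King used the product
$\prod_{i\leq j}(1-x_ix_j)$ to reprove P\'etr\'eolle's formula of type
$\widetilde C$ (see the introduction of \cite{Petreolle1}), and the
interplay between Littlewood's signs and ribbon signs is studied by Albion
\cite{Albion}. Finally, Han and Xiong \cite{HXgelfand} have recently shown
that the analogous generating functions for the Gelfand measure are
polynomial multiples of $\exp(x+x^2/2)$. To our knowledge, these ideas have
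not been combined before to prove Theorem~\ref{th:main}.

The classical facts are listed in Section~\ref{sec:classical}, and the
differential operators are introduced in Section~\ref{sec:operators}.
Theorems~\ref{th:petreolle} and~\ref{th:main} are proved in
Section~\ref{sec:proof}. Section~\ref{sec:degree}, which is not needed for
the main result, contains the proof of Theorem~\ref{th:degree}.

\section{Ribbons and Littlewood's identities}\label{sec:classical}

Let $\Lambda=\mathbb{C}[p_1,p_2,\ldots]$ be the ring of symmetric functions
in $x_1,x_2,\ldots$, with the scalar product for which the Schur functions
$s_\la$ are orthonormal. We allow the first argument of
$\langle\cdot,\cdot\rangle$ to be an infinite sum of Schur functions, and
we treat power series in $z$ coefficientwise. The adjoint of multiplication
by $p_t$ is $p_t^\perp=t\,\partial/\partial p_t$
\cite[I.5, Example 3]{Macdonald}.

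A \emph{$t$-ribbon} is a connected skew diagram with $t$ boxes and no
$2\times2$ square. Its contents are $t$ consecutive integers, and its
\emph{height} $\height$ is its number of rows minus one. We write
$\nu\prec\la$ if $\la/\nu$ is a $t$-ribbon. Removing $t$-ribbons from $\la$
for as long as possible leads to its \emph{$t$-core}, whatever the order of
removal. Let $\setT$ be the set of partitions with empty $t$-core; it is
stable under adding and removing $t$-ribbons. We shall use the following
four facts.

\smallskip
(P1) The $t$-core of $\la$ has size $|\la|-t\,\#\setH_t(\la)$
\cite[Section 2.7]{JK}. Hence the summation \eqref{eq:Phi} ranges over the
partitions of size $2nt$ in $\setA\cap\setT$.

\smallskip
(P2) If $\la\in\setT$ has size $mt$, then there are $t^m\,m!/H_t(\la)$
chains $\emptyset\prec\cdots\prec\la$. The sign
$\sigma(\la)=(-1)^{\text{sum of the heights}}$ is the same for all these
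chains (see \cite[Section 2.7]{JK} and \cite{FL}).

\smallskip
(P3) The Murnaghan--Nakayama rule states that
$p_t\,s_\nu=\sum_{\la\succ\nu}(-1)^{\height(\la/\nu)}s_\la$
\cite[I.3, Example 11]{Macdonald}.

\smallskip
(P4) Littlewood's identities \cite[I.5, Example 9]{Macdonald} state that
\begin{align*}
\prod_i(1-x_i^2)\prod_{i<j}(1-x_ix_j)
&=\sum_{\la\in\setDD}(-1)^{|\la|/2}s_\la,\\
\prod_i(1-x_i)\prod_{i<j}(1-x_ix_j)
&=\sum_{\la\in\setSC}(-1)^{(|\la|+r(\la))/2}s_\la,
\end{align*}
where $r(\la)$ is the number of diagonal boxes of $\la$.

\medskip
Put $S_\la=\sigma(\la)s_\la$ for $\la\in\setT$. By (P3) and its adjoint, for
$\nu\in\setT$ we have
\begin{equation}\label{eq:updown}
p_t\,S_\nu=\sum_{\la\succ\nu}S_\la
\qquad\text{and}\qquad
p_t^\perp S_\nu=\sum_{\mu\prec\nu}S_\mu .
\end{equation}
Iterating the first formula and counting the chains by (P2), we obtain
\begin{equation}\label{eq:E}
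E:=\exp(zp_t/t)=\sum_{\la\in\setT}\frac{z^{|\la|/t}}{H_t(\la)}\,S_\la .
\end{equation}

Let $L$ be the first series in (P4) if $t$ is odd, and the second if $t$ is
even, so that $L=\sum_{\la\in\setA}\pm s_\la$. Since
$\log\prod_{i<j}(1-x_ix_j)=-\sum_{k\geq1}(p_k^2-p_{2k})/2k$, in both cases
\begin{equation}\label{eq:L}
L=\exp\Bigl(-\sum_{k\geq1}\frac{p_k^2}{2k}
-\sum_{\substack{k\geq1\\ k-t\ \mathrm{odd}}}\frac{p_k}{k}\Bigr).
\end{equation}
Thus $L$ is the product of $\exp(-p_t^2/2t)$ and a series which does not
involve $p_t$. This is the only point at which the parity of $t$ is used.

\section{Differential operators for hook-content summations}
\label{sec:operators}

From now on $F$ is a product of the form \eqref{eq:product}. For a partition
$\la$ with at most $N$ parts, let $y_i=\la_i+N-i$ $(1\leq i\leq N)$ be its
\emph{shifted parts}.

\begin{lem}\label{th:shifted}
There is an integer $d$ with the following property. For every $N\geq1$
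there is a symmetric polynomial $P_N$ of degree at most $d$ such that
$F(\la)=P_N(y_1,\ldots,y_N)$ for all $\la$ with at most $N$ parts.
\end{lem}

\begin{proof}
Let $B_k$ be the polynomial of degree $k+1$ with $B_k(0)=0$ and
$B_k(y)-B_k(y-1)=y^k$. The contents in row $i$ are $1-i,\ldots,\la_i-i$. The
hook lengths in row $i$ are the integers $1,\ldots,y_i$ other than the
differences $y_i-y_j$ with $j>i$ \cite[I.1, Example 1]{Macdonald}. Therefore
\begin{align}
\sum_{c\in\setC(\la)}c^{\,l}
&=\sum_{i=1}^N\bigl(B_l(y_i-N)-B_l(-i)\bigr),\label{eq:c}\\
\sum_{h\in\setH(\la)}h^{2k}
&=\sum_{i=1}^NB_{2k}(y_i)-\sum_{1\leq i<j\leq N}(y_i-y_j)^{2k}.\label{eq:h}
\end{align}
The right-hand sides are symmetric polynomials of degrees $l+1$ and $2k+1$,
for every $N$. Take for $P_N$ the corresponding product.
\end{proof}

\begin{lem}\label{th:key}
There exist $g_0,\ldots,g_d\in\Lambda$ such that
\begin{equation}\label{eq:key}
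\sum_{\la\in\setT}\frac{z^{|\la|/t}F(\la)}{H_t(\la)}\,S_\la
=E\cdot(g_0+g_1z+\cdots+g_dz^d).
\end{equation}
\end{lem}

\begin{proof}
As $E$ is invertible in $\Lambda[[z]]$, the left-hand side equals
$E\sum_{k\geq0}g_kz^k$ for some $g_k\in\Lambda$. We must show that $g_k=0$
for $k>d$.

Restrict to the variables $x_1,\ldots,x_N$, and put
$\Delta=\prod_{i<j}(x_i-x_j)$ and $\theta_i=x_i\,\partial/\partial x_i$. If
$\la$ has more than $N$ parts, then $s_\la=0$. Otherwise
$\Delta s_\la=\det(x_i^{y_j})$, and the exponents of each monomial in this
determinant are a permutation of $y_1,\ldots,y_N$. Since $P_N$ is symmetric,
the operator $P_N(\theta_1,\ldots,\theta_N)$ multiplies $\Delta s_\la$ by
$F(\la)$. Hence, by \eqref{eq:E},
\begin{equation}\label{eq:operator}
\Delta E\sum_{k\geq0}g_kz^k=P_N(\theta_1,\ldots,\theta_N)(\Delta E).
\end{equation}
By the product rule, $\theta_i(fE)=(\theta_if+zx_i^tf)E$, so each derivative
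produces at most one factor $z$. The right-hand side of \eqref{eq:operator}
is therefore $E$ times a polynomial of degree at most $d$ in $z$. Thus for
$k>d$ we have $g_k(x_1,\ldots,x_N)=0$ for every $N$, that is, $g_k=0$.
\end{proof}

\section{Polynomiality for doubled distinct and self-conjugate partitions}
\label{sec:proof}

We shall take the scalar product of \eqref{eq:key} with $L$. The next lemma
shows that the resulting signs depend only on the size.

\begin{lem}\label{th:sign}
Let $\la\in\setT$ have size $2nt$. Then $\langle L,S_\la\rangle=(-1)^n$ if
$\la\in\setA$, and $\langle L,S_\la\rangle=0$ otherwise.
\end{lem}

\begin{proof}
Write $\varepsilon(\la)=\langle L,S_\la\rangle$. By (P4), this is $\pm1$ if
$\la\in\setA$ and $0$ otherwise, and $\varepsilon(\emptyset)=1$. We determine
the sign by induction on $n$. Let $\la\in\setA$ and $n\geq1$, and choose
$\nu\prec\la$. By \eqref{eq:L} we have $p_t^\perp L=-p_tL$, and so
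$\langle L,p_tS_\nu\rangle=-\langle L,p_t^\perp S_\nu\rangle$. In view of
\eqref{eq:updown}, this reads
\begin{equation}\label{eq:balance}
\sum_{\kappa\succ\nu}\varepsilon(\kappa)
=-\sum_{\mu\prec\nu}\varepsilon(\mu).
\end{equation}

We claim that $\la$ is the only $\kappa\succ\nu$ in $\setA$. Adding along
the diagonal hooks shows that the contents of $\kappa$ have sum $|\kappa|/2$
if $\kappa\in\setDD$, and $0$ if $\kappa\in\setSC$. Hence, for $\kappa\succ\nu$
in $\setA$, the ribbons $\kappa/\nu$ and $\la/\nu$ have the same sum of
contents. The contents of each ribbon are $t$ consecutive integers, so they
coincide. Thus $\kappa$ and $\la$ have the same number of boxes on every
diagonal, and $\kappa=\la$.

The left-hand side of \eqref{eq:balance} is therefore
$\varepsilon(\la)=\pm1$. By induction, each $\varepsilon(\mu)$ on the right
is $0$ or $(-1)^{n-1}$. It follows that $\varepsilon(\la)=(-1)^n$.
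\end{proof}

\begin{proof}[Proof of Theorems \ref{th:petreolle} and \ref{th:main}]
The adjoint of multiplication by $\exp(\pm zp_t/t)$ is
$\exp(\pm z\,\partial/\partial p_t)$, which is the substitution
$p_t\mapsto p_t\pm z$. By \eqref{eq:L}, the substitution $p_t\mapsto p_t+z$
multiplies $L$ by $e^{-z^2/2t}e^{-zp_t/t}$. Hence, for every $g\in\Lambda$,
$$
\langle L,Eg\rangle
=e^{-z^2/2t}\,\langle e^{-zp_t/t}L,\,g\rangle
=e^{-z^2/2t}\,\bigl\langle L,\ g|_{p_t\mapsto p_t-z}\bigr\rangle .
$$
The scalar product of \eqref{eq:key} with $L$ thus gives
\begin{equation}\label{eq:gf}
\sum_{\la\in\setT}\frac{z^{|\la|/t}F(\la)}{H_t(\la)}\,\langle L,S_\la\rangle
=e^{-z^2/2t}\,Q(z),
\end{equation}
where
\begin{equation}\label{eq:Q}
Q(z)=\sum_{k=0}^{d}z^k\,\bigl\langle L,\ g_k|_{p_t\mapsto p_t-z}\bigr\rangle
\end{equation}
is a polynomial, say $Q(z)=\sum_jq_jz^j$. By (P1) and Lemma~\ref{th:sign},
the coefficient of $z^{2n}$ on the left-hand side of \eqref{eq:gf} is
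$\Phi_n(F)/((-2t)^n\,n!)$. On the right-hand side it is
$\sum_{j\leq n}q_{2j}/((-2t)^{n-j}(n-j)!)$. Consequently, for all $n\geq0$,
\begin{equation}\label{eq:final}
\Phi_n(F)=\sum_{j\geq0}(-2t)^j\,q_{2j}\;n(n-1)\cdots(n-j+1).
\end{equation}
Only finitely many $q_{2j}$ are nonzero, which proves Theorem~\ref{th:main}.
If $F=1$, then $g_0=1$ and all other $g_k$ vanish. Hence $Q=1$, which proves
Theorem~\ref{th:petreolle}.
\end{proof}

\section{Degrees of the polynomials}\label{sec:degree}

To bound the degree, we keep track of the number of variables which occur
in the computation of Lemma~\ref{th:key}.

\begin{proof}[Proof of Theorem \ref{th:degree}]
Define the \emph{weight} of a monomial $y^\alpha$ to be its degree
$|\alpha|$ plus the number of variables that it contains. The monomials in
\eqref{eq:c} and \eqref{eq:h} have weight at most $l+2$ and $2k+2$
respectively. Weight is subadditive, so the monomials of $P_N$ have weight
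at most $w$.

For a rational function $R$ of $x_1,\ldots,x_N$ we have
$$
\theta_i(R\,\Delta E)
=\Bigl(\theta_iR+zx_i^tR+\sum_{j\neq i}\frac{x_i}{x_i-x_j}\,R\Bigr)\Delta E .
$$
Each term gains either a factor $z$, or at most one variable other than
$x_i$, but not both. By induction on $|\alpha|$, the quotient
$\theta^\alpha(\Delta E)/(\Delta E)$ is a sum of terms $z^kR$ with
$k\leq|\alpha|$, in which $R$ depends on the $x_i$ with $\alpha_i>0$ and on
at most $|\alpha|-k$ further variables. By \eqref{eq:operator}, it follows
that $g_k=0$ for $k>w$, and that for $k\leq w$ the polynomial
$g_k(x_1,\ldots,x_N)$ is a sum of rational functions of at most $w-k$
variables each.

Such a sum vanishes when it is differentiated with respect to $w-k+1$
distinct variables. Hence no monomial of $g_k$ contains more than $w-k$
variables. As $N$ is arbitrary, $g_k$ is a linear combination of monomial
symmetric functions $m_\rho$ such that $\rho$ has at most $w-k$ parts. Now
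$p_\rho$ is a nonzero multiple of $m_\rho$ plus a combination of $m_\tau$
with fewer parts, so $g_k$ has total degree at most $w-k$ in
$p_1,p_2,\ldots$. By \eqref{eq:Q} we obtain $\deg Q\leq w$, and the claim
follows from \eqref{eq:final}.
\end{proof}

\end{document}
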